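\documentclass[10pt,reqno,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{keylemma}{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}_{f\nu}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Conv}{\mathcal{C}}
\newcommand{\core}{\mathscr{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\KK}{\mathrm{KK}}
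\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\begin{document}
\sloppy
\title{An elementary proof of the KK-factorization of deformed Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loizides, Rodsphon and Song proved that the index class of Braverman's deformed Dirac operator is the KK-product of a class defined by the taming map with a transverse Dirac class. We give a short proof of this theorem. It rests on one first-order estimate and on the fact that an injective Fredholm operator has non-positive index. No resolvent integrals or spectral theory of Schr\"odinger operators are needed, and the usual hypothesis on the derivative of the scaling function can be dropped. The same argument yields Braverman's index theorem.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the index of Dirac operators on a complete Riemannian manifold $M$ on which a compact Lie group $G$ acts by isometries. When $M$ is not compact, an equivariant Dirac operator $\D$ need not have an index. Building on work of Tian and Zhang \cite{TianZhang}, Braverman \cite{Braverman} obtained one by passing to the \emph{deformed Dirac operator}
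\[ \Df=\D+fS,\qquad S=\ii\,\cc(\bnu). \]
Here $\bnu$ is the vector field generated by an equivariant map $\nu\colon M\to\g$, it has length one outside a compact set, and $f$ is an invariant function of sufficiently fast growth. The main theorem of Loizides, Rodsphon and Song \cite[Theorem 2.5]{LRS} separates the contributions of $\nu$ and $\D$ to this index:
\begin{equation}\label{eq:main}
[\Df]=j^G[\nu]\,\wh\otimes_{G\ltimes\Cl_\Gamma(M)}\,[\D_{M,\Gamma}]\ \in\ \KK(C^*(G),\bC),
\end{equation}
where $\Cl_\Gamma(M)$ is Kasparov's orbital Clifford algebra \cite{Kasparov}. They deduce excision and cobordism invariance from this formula. See \cite{Rodsphon} for its place in the quantization commutes with reduction problem.

The proof in \cite{LRS} has three analytic steps. First, $\Df^2$ is computed and compared with a Schr\"odinger operator known to have discrete spectrum. Then the connection condition and the positivity condition of Connes and Skandalis \cite{CS} are verified for $\Df(1+\Df^2)^{-1/2}$, each by an integral of resolvents. The general product criteria of Kucerovsky \cite{Kucerovsky} and van den Dungen \cite{Dungen} rest on integrals of the same kind.

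We avoid all three steps. A class in $\KK(C^*(G),\bC)$ is a list of integers, one for each irreducible representation, so only Fredholm indices have to be compared. A computation in the Calkin algebra shows that the right-hand side of \eqref{eq:main} lists the indices of the bounded operator
\[ P=S+\chi F\chi,\qquad F=\D(1+\D^2)^{-1/2}, \]
where $\chi$ is a cut-off function. On each isotypic component the real part of $P\Df$ is bounded below, so $P\Df+C$ is injective for large $C$. Its restrictions to the even and odd sections therefore have indices $\le0$. These indices are $\pm(\ind \Df^+-\ind P^+)$, and the theorem follows.

Several ingredients come from earlier work. The estimate in Lemma \ref{lem:estimate} occurs within the positivity argument of \cite{LRS}, and goes back to the computations of \cite{TianZhang,Braverman}. The operator $P$ is a variant of a product formula of Kasparov \cite[Proposition 18.10.1]{Blackadar}, which is applied to symbols in \cite[Section 4]{LRS}, and we treat it by the usual homotopy of Connes and Skandalis. The Key Lemma adapts the classical argument that G\aa rding's inequality forces index zero; compare also Sobolevskii's operators forming an acute angle \cite{Sobolevskii}. Our contribution is the direct comparison of $\Df$ with $P$, and the observation that Lemma \ref{lem:estimate} then supplies all the analysis at infinity. No result of \cite{LRS} or \cite{Braverman} is assumed.

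The note is organized as follows.

$\bullet$ \emph{Section \ref{sec:1}} lists the textbook facts we use and, for completeness, constructs the class $[\D_{M,\Gamma}]$.

$\bullet$ \emph{Section \ref{sec:2}} proves \eqref{eq:main}.

$\bullet$ \emph{Section \ref{sec:3}}, which is not needed for \eqref{eq:main}, proves Braverman's index theorem by the same method.

\medskip
\textbf{Notation.} We write $\ii=\sqrt{-1}$. Clifford multiplication $\cc(v)$ is odd and skew-adjoint, with square $-|v|^2$. Commutators are graded, and $\sim$ means equality modulo compact operators. The restrictions of an operator $T$ to even and odd vectors are $T^+$ and $T^-$. Point-wise norms are written $|\cdot|$, while $\|\cdot\|$ and $\pair{\cdot}{\cdot}$ refer to $L^2$. The letter $C$ denotes a positive constant that may change from line to line.

\section{Isotypic components and the transverse Dirac class}\label{sec:1}

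Throughout, $M$ is a complete Riemannian manifold with an isometric action of a compact Lie group $G$. We fix an equivariant $\bZ_2$-graded Hermitian Clifford module bundle $E\to M$ and an invariant Hermitian Clifford connection $\nabla$, with Dirac operator $\D$. We put $H=L^2(M,E)$ and $F=\D(1+\D^2)^{-1/2}$.

\subsection{Standard facts}
For $\lambda\in\wh G$, let $e_\lambda\in C^*(G)$ be the corresponding central projection, and put $H_\lambda=e_\lambda H$ and $\core_\lambda=H_\lambda\cap C_c^\infty(M,E)$. Apart from elementary Fredholm theory and the existence of the Kasparov product, the proof of \eqref{eq:main} uses two facts.

\begin{enumerate}
\item[(A)] Let $\Phi$ be a smooth self-adjoint endomorphism of $E$. Then $\D+\Phi$ is essentially self-adjoint on $C_c^\infty(M,E)$. For $\psi\in C_c^\infty(M)$, multiplication by $\psi$ is compact from $\dom(\D+\Phi)$, with the graph norm, to $H$ (Rellich's lemma). Hence $\psi\,\varphi(\D+\Phi)$ is compact for $\varphi\in C_0(\bR)$. See \cite[Chapter 10]{HigsonRoe}.
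\item[(B)] The class of a cycle $(H,Q)$ in $\KK(C^*(G),\bC)$ is determined by the indices of the operators $e_\lambda Q e_\lambda\colon H_\lambda^+\to H_\lambda^-$. Indeed, $C^*(G)$ is the countable direct sum of the matrix algebras $e_\lambda C^*(G)$, and $\KK(\,\cdot\,,\bC)$ takes such sums to products \cite[Theorem 19.7.1]{Blackadar}.
\end{enumerate}

The projection $e_\lambda$ preserves $C_c^\infty(M,E)$. So if $\Phi$ is invariant, $\D+\Phi$ restricts to a self-adjoint operator on $H_\lambda$ with core $\core_\lambda$.

\subsection{Orbital vector fields}
Choose an invariant inner product on the Lie algebra $\g$ and an orthonormal basis $(\beta_j)$. Let $\Lie_j$ be the derivative at $t=0$ of the action of $e^{t\beta_j}$ on sections of $E$. It is bounded on $H_\lambda$, because $H_\lambda$ is a multiple of a finite-dimensional representation.

A smooth map $\eta=\sum_j\eta_j\beta_j\colon M\to\g$ generates the vector field $\bm\eta(m)=\frac{d}{dt}\big|_{t=0}e^{-t\eta(m)}\cdot m$. The operators $\nabla_{\bm\eta}$ and $\sum_j\eta_j\Lie_j$ have the same principal symbol, so their difference $\mu^E(\eta)=\nabla_{\bm\eta}-\sum_j\eta_j\Lie_j$ is a bundle endomorphism. In a local orthonormal frame $(v_k)$ we have $\D=\sum_k\cc(v_k)\nabla_{v_k}$, and the Clifford relations give
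\begin{equation}\label{eq:comm}
[\D,\cc(\bm\eta)]=-2\sum_j\eta_j\Lie_j-2\mu^E(\eta)+\sum_k\cc(v_k)\,\cc(\nabla^{\mathrm{LC}}_{v_k}\bm\eta).
\end{equation}

\begin{definition}[\cite{Kasparov}]
The \emph{orbital Clifford algebra} $\Cl_\Gamma(M)$ is the $C^*$-algebra of sections of the Clifford bundle of $M$ generated by $C_c^\infty(M)$ and the vector fields $\bm\eta$ with $\eta\in C_c^\infty(M,\g)$. We abbreviate $B=G\ltimes\Cl_\Gamma(M)$.
\end{definition}

\subsection{The transverse Dirac class}
The algebra $B$ acts non-degenerately on $H$, by Clifford multiplication and by the convolution operators $\Conv_h$, $h\in C(G)$. The following statement is \cite[Theorem 1.4]{LRS}, after \cite[Lemma 8.8]{Kasparov}. It gives \eqref{eq:main} a meaning. The second half of the proof is a standard route to the theorem of Baaj and Julg \cite{BaajJulg}, by the Fourier method of \cite[Chapter 10]{HigsonRoe}.

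\begin{proposition}\label{prop:class}
The pair $(H,F)$ is a cycle, and so defines a class $[\D_{M,\Gamma}]\in\KK(B,\bC)$.
\end{proposition}

\begin{proof}
By density it is enough to treat $a=\alpha\,\Conv_h$, where $\alpha$ is a product of generators of $\Cl_\Gamma(M)$ and $h$ is a matrix coefficient of an irreducible representation. Then $\Conv_h$ commutes with $\D$ and has range in a single $H_\lambda$. By (A), $a\varphi(\D)$ and $\varphi(\D)a$ are compact for $\varphi\in C_0(\bR)$. In particular $a(1-F^2)\sim0$. By \eqref{eq:comm} and the Leibniz rule, $[\D,\alpha]=\alpha_0+\sum_j\alpha_j\Lie_j$ with compactly supported bundle endomorphisms $\alpha_0,\alpha_j$. So $[\D,a]=[\D,\alpha]\Conv_h$ is bounded, and $a$ preserves $\dom(\D)$.

Duhamel's formula, applied to $\D$ and $(-1)^{\deg a}\D$, gives $\|[\sin(t\D),a]\|\le t\,\|[\D,a]\|$ for $t\ge0$. For $\varepsilon>0$, the continuous function $s_\varepsilon(x)=\frac2\pi\int_0^\varepsilon t^{-1}\sin(tx)\,dt$ tends to $\pm1$ as $x\to\pm\infty$, so $F-s_\varepsilon(\D)$ is a $C_0$-function of $\D$. Hence $[F,a]\sim[s_\varepsilon(\D),a]$, and the latter has norm at most $\varepsilon\|[\D,a]\|$. Letting $\varepsilon\to0$ gives $[F,a]\sim0$.
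\end{proof}

\section{Deformed Dirac operator and its factorization}\label{sec:2}

\subsection{Deformed Dirac operator, and a first-order estimate}
Let $\nu\colon M\to\g$ be a \emph{taming map}, that is, a smooth equivariant map whose vector field $\bnu$ has compact zero set. As in \cite{LRS}, it is normalized so that $|\bnu|\le1$ everywhere and $|\bnu|=1$ off a compact set. Put
\[ S=\ii\,\cc(\bnu),\qquad w=|\nabla^{\mathrm{LC}}\bnu|+|\nu|_\g+|\mu^E(\nu)|. \]
Thus $S$ is odd, self-adjoint and invariant, and $S^2=|\bnu|^2$.

\begin{definition}\label{def:deformed}
A \emph{deformed Dirac operator} is an operator $\Df=\D+fS$, where $f\ge0$ is a smooth invariant function such that
\begin{equation}\label{eq:growth}
\frac{f}{1+w}\longrightarrow\infty\quad\text{at infinity in }M.
\end{equation}
\end{definition}

In \cite{Braverman,LRS} the function $f$ must be \emph{admissible}, meaning that $f^2/(|df|+fw+1)\to\infty$. This forces $1/f\to0$ and $w/f\to0$, so every admissible function satisfies \eqref{eq:growth}.

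\begin{lemma}\label{lem:estimate}
For each $\lambda\in\wh G$ there is a continuous function $V\colon M\to\bR$, tending to $+\infty$ at infinity and hence bounded below, such that
\[ \re\pair{\Df u}{Su}\ \ge\ \int_M V|u|^2,\qquad u\in\core_\lambda. \]
\end{lemma}

\begin{proof}
Since $\D$ and $S$ are symmetric,
\[ \re\pair{\Df u}{Su}=\int_M f|\bnu|^2|u|^2+\tfrac12\pair{[\D,S]u}{u}. \]
Apply \eqref{eq:comm} with $\eta=\nu$. Its terms of order zero are bounded point-wise by $Cw$. For the others, let $r=(1+|\nu|_\g^2)^{1/4}$, so that $|\nu_j|\le r^2\le1+w$. Being invariant, $r$ commutes with $\Lie_j$ and preserves $\core_\lambda$. Hence
\[ |\pair{\nu_j\Lie_ju}{u}|\le\|\Lie_j(ru)\|\,\|ru\|\le C\|ru\|^2\le C\int_M(1+w)|u|^2. \]
So the inequality holds with $V=f|\bnu|^2-C(1+w)$, which tends to $+\infty$ by \eqref{eq:growth}.
\end{proof}

\begin{corollary}\label{cor:compact}
The restriction of $\Df$ to each $H_\lambda$ has compact resolvent.
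\end{corollary}

\begin{proof}
Since $\core_\lambda$ is a core, it suffices to show that its unit ball $\mathcal U$ for the graph norm is totally bounded in $H$. Choose $C$ with $V+C\ge0$. For $u\in\mathcal U$ the lemma gives $\int(V+C)|u|^2\le1+C$. Given $R>0$, take $\psi\in C_c^\infty(M,[0,1])$ equal to $1$ on the compact set $\{V+C\le R\}$. Then $\|u-\psi u\|^2\le(1+C)/R$ for all $u\in\mathcal U$, and $\psi\,\mathcal U$ is totally bounded by (A). Now let $R\to\infty$.
\end{proof}

The operator $\Df(1+\Df^2)^{-1/2}$ commutes with $C^*(G)$, so by the corollary it defines a class $[\Df]\in\KK(C^*(G),\bC)$. The integers attached to this class by (B) are the indices of $\Df^+$ on the spaces $H_\lambda$.

\subsection{Comparison of indices}

\begin{keylemma}
Let $T$ and $P$ be odd self-adjoint operators on a $\bZ_2$-graded Hilbert space $K$. Assume that $T$ has compact resolvent, that $P$ is bounded and Fredholm, and that
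\[ \re\pair{Tu}{Pu}\ge-C\|u\|^2 \]
for all $u$ in a core of $T$. Then $\ind T^+=\ind P^+$.
\end{keylemma}

\begin{proof}
Let $W=\dom(T)$ with the graph norm. The inequality extends to $W$ by continuity, so $L=PT+C+1\colon W\to K$ satisfies $\re\pair{Lu}{u}\ge\|u\|^2$ and is injective. The map $T\colon W\to K$ is Fredholm and the inclusion $W\to K$ is compact. Hence the two operators $L^\pm\colon W^\pm\to K^\pm$ are Fredholm, with
\[ \ind L^\pm=\ind T^\pm+\ind P^\mp=\pm(\ind T^+-\ind P^+). \]
By injectivity both numbers are $\le0$, so both vanish.
\end{proof}

\subsection{KK-product factorization}
The endomorphism $S$ is an invariant multiplier of $\Cl_\Gamma(M)$, and $1-S^2\in C_c^\infty(M)$. So $(\Cl_\Gamma(M),S)$ defines a class $[\nu]\in\KK^G(\bC,\Cl_\Gamma(M))$. Its descent $j^G[\nu]\in\KK(C^*(G),B)$ is represented by $(B,S)$.

Identify $B\,\wh\otimes_BH$ with $H$. By the definition and existence of the Kasparov product (\cite{CS}, \cite[Section 18.4]{Blackadar}), the class $j^G[\nu]\,\wh\otimes_B\,[\D_{M,\Gamma}]$ is represented by some $(C^*(G),\bC)$-cycle $(H,Q)$ satisfying the connection and positivity conditions. In particular,
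\begin{equation}\label{eq:product}
Qb\sim bF,\qquad bQ\sim Fb,\qquad a[S,Q]a^*\ge0\ \text{ modulo compact operators},
\end{equation}
for all even $b\in B$ and all $a\in C^*(G)$. We need no other information about $Q$.

\begin{theorem}\label{thm:main}
For every deformed Dirac operator, and in particular whenever $f$ is admissible,
\[ [\Df]=j^G[\nu]\,\wh\otimes_{G\ltimes\Cl_\Gamma(M)}\,[\D_{M,\Gamma}]\ \in\ \KK(C^*(G),\bC). \]
\end{theorem}

\begin{proof}
Choose an invariant $\chi\in C_c^\infty(M,[0,1])$ equal to $1$ wherever $|\bnu|<1$. Fix $\lambda\in\wh G$, and consider on $H_\lambda$ the odd operators
\[ T=\Df,\qquad P=S+\chi F\chi,\qquad q=e_\lambda Qe_\lambda. \]
By (B), it suffices to prove that $\ind q^+=\ind P^+=\ind T^+$.

For the first equality we compute in the Calkin algebra of $H_\lambda$. There $q=q^*$ and $q^2=1$, because $(H,Q)$ is a cycle. Proposition \ref{prop:class} and \eqref{eq:product}, with $b=\chi e_\lambda$ and $a=e_\lambda$, give
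\[ q\chi=\chi F=F\chi=\chi q,\qquad Sq+qS\ge0. \]
For $t\in[0,1]$ put $\phi_t=1-t+t\chi^2$, a non-negative function that commutes with $S$ and $q$. Then $(1-t)q+tP=tS+\phi_tq$, and
\[ (tS+\phi_tq)^2=t^2|\bnu|^2+\phi_t^2+t\phi_t(Sq+qS)\ \ge\ t^2|\bnu|^2+\phi_t^2\ \ge\ \tfrac12. \]
The last inequality holds because $\phi_t=1$ where $|\bnu|<1$, while $\phi_t\ge1-t$ everywhere. So the segment from $q$ to $P$ consists of odd Fredholm operators, and $\ind q^+=\ind P^+$.

For the second equality, let $u\in\core_\lambda$. We have $\chi Tu=\D\chi u+Zu$, where the bundle endomorphism $Z=\chi fS-\cc(d\chi)$ has compact support. Since $\D F\ge0$ and $\|F\|\le1$,
\[ \re\pair{Tu}{\chi F\chi u}=\pair{\D\chi u}{F\chi u}+\re\pair{Zu}{F\chi u}\ \ge\ -\|Z\|\,\|u\|^2. \]
Adding the inequality of Lemma \ref{lem:estimate} gives $\re\pair{Tu}{Pu}\ge-C\|u\|^2$. By Corollary \ref{cor:compact} and the Key Lemma, $\ind P^+=\ind T^+$.
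\end{proof}

\begin{remark}
It follows that $[\Df]$ does not depend on $f$. The argument relies on (B), that is, on the class being detected by integers. We make no claim for non-compact groups or for coefficients in a general $C^*$-algebra.
\end{remark}

\section{Application to transversally elliptic operators}\label{sec:3}

Let $T_GM\subset TM\simeq T^*M$ be the set of vectors orthogonal to the orbits. On $T_GM$ the symbol $\sigma_\nu(\xi)=\ii\,\cc(\xi+\bnu)$ is invertible outside a compact set, so it defines a class in $K^0_G(T_GM)$. Braverman \cite[Theorem 5.5]{Braverman} identified its index with that of $\Df$ by a cobordism argument. Boundary value problems are used for this purpose in \cite{MaZhang,LS}, and Kasparov's index theorem \cite[Theorem 8.18]{Kasparov} is used in \cite[Section 4]{LRS}. The Key Lemma gives a direct proof.

\subsection{Atiyah's index on open manifolds}\label{sec:atiyah}
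Consider an invariant classical pseudodifferential operator $P^+$ of order zero from $E^+$ to $E^-$, with principal symbol invertible on $T_GM\setminus0$. Assume that $P^+$ is the sum of a bundle map that is unitary off an invariant compact set $N$, and an operator with Schwartz kernel supported in $N\times N$.

The index of its symbol class is defined as follows \cite[Lectures 2--3]{Atiyah}. Embed a relatively compact invariant open neighborhood $U$ of $N$ as an open subset of a closed $G$-manifold $X$. Add the identity map of an equivariant bundle that makes $E^+|_U$ a product bundle, and extend by the identity to a transversally elliptic operator $P_X$ on $X$. By Atiyah's theorem $P_X$ is Fredholm on each isotypic component, and its equivariant index depends only on the symbol class of $P^+$ in $K^0_G(T_GM)$. This is the index of that class.

Both $P^+$ and $P_X$ are direct sums of the restriction of $P^+$ to $L^2(U,E^+)$ with an invertible operator. So $P^+$ is itself Fredholm on each isotypic component, and its equivariant index is the index of its symbol class.

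\subsection{Braverman's index theorem}

\begin{theorem}
The equivariant index of $\Df$ equals Atiyah's index of $[\sigma_\nu]\in K^0_G(T_GM)$.
\end{theorem}

\begin{proof}
Keep $\chi$ and $\phi_t$ from the proof of Theorem \ref{thm:main}. Choose an odd classical pseudodifferential operator $A$ of order zero, with compactly supported kernel and principal symbol $\ii\chi^2\cc(\xi)/|\xi|$. After symmetrizing and averaging, $A$ is self-adjoint and invariant. Put $P=S+A$.

On $T_GM$ we have $\xi\perp\bnu$, so for every $t\in[0,1]$ the symbol $\ii\,\cc(\phi_t\xi+\bnu)$ is invertible off the compact set $\{\xi=0,\ \bnu=0\}$. At $t=0$ it is $\sigma_\nu$. At $t=1$ it agrees with the principal symbol of $P$ for $|\xi|=1$, and with $S$ off the support of $\chi$. So $P^+$ is an operator as in Section \ref{sec:atiyah}, with symbol class $[\sigma_\nu]$.

Choose a classical operator $R$ of order $\frac12$, with compactly supported kernel and principal symbol $\chi|\xi|^{1/2}$. The first-order operators $A\Df$ and $R^*R$ have compactly supported kernels and the same principal symbol $\chi^2|\xi|$, so their difference is bounded. Hence $\re\pair{\Df u}{Au}\ge-C\|u\|^2$ for $u\in C_c^\infty(M,E)$. Adding the inequality of Lemma \ref{lem:estimate} and applying the Key Lemma, we find that $\Df^+$ and $P^+$ have the same index on each $H_\lambda$.
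\end{proof}

\end{document}
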